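# Mutual Information and Estimation Error in Arbitrary Semi-martingale Channels: A Pairwise Criterion and an Exact Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiao, Venkat and Weissman showed that the mutual information across a channel with Lévy noise equals the minimum causal estimation loss, provided that the input energy is bounded by a constant and that uniqueness and moment conditions hold. We determine exactly when this identity is true. Our channels have arbitrary semi-martingale outputs: the message and the past output may modulate all three characteristics, and jumps may have infinite activity or occur at predictable times. With no further hypothesis, the mutual information is at least the minimum loss, and a finite minimum loss equals the mutual information if and only if the identity holds for almost every pair of messages. Under local uniqueness, a pair fails this test exactly when its Hellinger process can jump to infinity while both messages are still possible. Under the same hypothesis we compute the mutual information for every prior. When finite, it exceeds the loss by the entropy released at such jumps. For the original channel, almost surely finite energy is the only condition needed.

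## I. Introduction

The mutual information $I(\alpha;Y^T)$ between a message $\alpha$ and a channel output $Y^T=\{Y_t:0\le t\le T\}$ is the relative entropy between their joint law and the product of their marginals. In continuous time it often has an estimation-theoretic meaning. Duncan [1] showed that, in white Gaussian noise, it is half the causal mean squared error in estimating the input. Kadota, Zakai and Ziv [2] allowed feedback, and Kabanov [3] treated the Poisson channel. Other jump models were studied by Grigelionis [4] and Duncan [5].

Jiao, Venkat and Weissman [6] unified the Gaussian and Poisson results. Fix a Lévy measure $m$ and a signal-to-noise ratio $\gamma>0$. In their channel the output has predictable characteristics

$$B_t=\sqrt\gamma\int_0^t\beta_s\,ds+\gamma\int_0^t\!\!\int_{|z|<1}z(\lambda_{s,z}-1)\,m(dz)\,ds,\qquad C_t=t,\qquad \nu(dt,dz)=\gamma\lambda_{t,z}\,m(dz)\,dt, \tag{1}$$

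where $\beta_s$ and $\lambda_{s,z}\ge0$ depend on $\alpha$ and on the output before time $s$. Their main theorem states that

$$I(\alpha;Y^T)=\gamma\,\mathbb E\left[\int_0^T\ell_{\mathcal G}(\beta_s,\hat\beta_s)\,ds+\int_0^T\!\!\int\ell_{\mathcal P}(\lambda_{s,z},\hat\lambda_{s,z})\,m(dz)\,ds\right]. \tag{2}$$

Here hats denote conditional expectations given the output before time $s$, and

$$\ell_{\mathcal G}(x,y)=\tfrac12(x-y)^2,\qquad \ell_{\mathcal P}(x,y)=x\ln(x/y)-x+y.$$

They assume that the energy

$$\int_0^T\beta_s^2\,ds+\int_0^T\!\!\int\big(1-\sqrt{\lambda_{s,z}}\big)^2m(dz)\,ds \tag{3}$$

is bounded by a constant, that all the laws involved are locally unique, and that several moments are finite. One of these moments is $\mathbb E\iint\lambda\,dm\,ds$. Since $1\le2\lambda+2(1-\sqrt\lambda)^2$, the assumptions force $m$ to be finite.

Some condition is needed. A bit sent with the signal $\beta_s=\alpha s^{-1/2}$ can be read from any initial piece of the output, so the estimation loss is zero while the information is $\ln2$. We ask for the exact condition, and for the value of the mutual information when it fails. Three lines of earlier work bear on these questions.

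*1) Enlargement of filtrations.* Ankirchner, Dereich and Imkeller [7] identified mutual information with the energy of an information drift, for continuous filtrations with the martingale representation property. Ankirchner and Zwierz [8] obtained the counterpart for Poisson random measures. The calculus of conditional densities used below goes back to Jacod [9]. Dzhaparidze, Spreij and Valkeila [10] represented the divergence between prior and posterior in semi-martingale experiments.

*2) Relative entropy.* Mismatched estimation formulas are due to Weissman [11] and to Atar and Weissman [12]. Léonard [13] showed that a finite relative entropy dominates the loss between the characteristics, with equality under a uniqueness condition. Blacque-Florentin and Cont [14] split relative entropy into a compensator term and a nonnegative remainder, for equivalent measures and random measures without predictable jumps. They also characterized the representation property by the vanishing of this remainder. Our Lemma 1 is a version of these results.

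*3) Absolute continuity.* Hellinger processes, and their jumps to infinity, come from the theory of Kabanov, Liptser and Shiryaev [15] and Jacod and Shiryaev [16]. See also the separating times of Urusov and Cherny [17]. Our reduction to pairs resembles the theorem of Halmos and Savage [18] on pairwise sufficiency, but it needs no dominating measure.

We assume neither a reference measure nor a representation property for the output law. Our contributions are the following.

1. For every semi-martingale channel and every prior, we give a necessary and sufficient condition for the identity. It involves only pairs of messages (Theorem 1).
2. Under local uniqueness, we read this condition off the encodings (Theorem 2).
3. Under local uniqueness, we give an exact formula for the mutual information, with no energy or moment condition (Theorem 3).
4. We deduce that (2) holds in $[0,\infty]$ whenever (3) is almost surely finite, with all the other assumptions of [6] removed (Corollary 2).

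Section II sets up the model. Section III states the results, Section IV proves them, and Section V concludes.

## II. Preliminaries

### A. Semi-martingales

We use the general theory of processes as in [16], [19]. Fix $T<\infty$. Let $\Omega$ be the space of càdlàg paths $[0,T]\to\mathbb R^d$ starting at $0$, with canonical process $Y$. Put $\mathcal F^0_t=\sigma(Y_s:s\le t)$ and $\mathcal F_t=\bigcap_{s>t}\mathcal F_s^0$, with $\mathcal F_T=\mathcal F_T^0$. The terms optional and predictable refer to $(\mathcal F_t)$, completed when necessary. A stopping time of $(\mathcal F^0_t)$ is called *strict*. We treat $0$ as a predictable time with a trivial past.

A *law* is a probability measure on $\Omega$ under which $Y$ is a semi-martingale. Its characteristics are taken with the truncation $h(z)=z\mathbf 1_{|z|<1}$. A *triplet* is any predictable $\theta=(B,C,\nu)$ with the path properties of characteristics [16, II.2.9]. In particular,

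$$\nu(\{t\}\times\mathbb R^d)\le1,\qquad \Delta B_t=\int h(z)\,\nu(\{t\}\times dz).$$

We allow a triplet to explode, since the characteristics of a law need only be finite almost surely.

At a predictable time, the absence of a jump is also informative. Let $J$ be a countable union of graphs of predictable times, containing $0$ and all $t$ with $\nu(\{t\}\times\mathbb R^d)>0$. Put $\mathcal D^J=J\cup\{t:\Delta Y_t\ne0\}$ and

$$\mu^J=\sum_{t\in\mathcal D^J}\delta_{(t,\Delta Y_t)},\qquad \nu^J=\nu+\sum_{t\in J}\big(1-\nu(\{t\}\times\mathbb R^d)\big)\delta_{(t,0)}. \tag{4}$$

Under a law with triplet $\theta$, the measure $\nu^J$ is the compensator of $\mu^J$. When we compare several triplets, we use one $J$ for all of them.

### B. The loss function and the Hellinger process

Let $\theta,\theta'$ be triplets. Suppose that, on $[0,t]$, we have $C=C'$ and

$$B-B'-h*(\nu-\nu')=\int dC\,b \tag{5}$$

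for some $b$. We then put $e_t=\int_0^tb^\top dC\,b$. Otherwise, or if either triplet has exploded, we put $e_t=\infty$. With $\ell_{\mathcal H}(x,y)=(\sqrt x-\sqrt y)^2$, define

$$K_t(\theta,\theta')=\tfrac12e_t+\int_{[0,t]\times\mathbb R^d}\ell_{\mathcal P}(d\nu^J,d\nu'^J), \tag{6}$$

$$H_t(\theta,\theta')=e_t+\int_{[0,t]\times\mathbb R^d}\ell_{\mathcal H}(d\nu^J,d\nu'^J). \tag{7}$$

The integrals are computed from densities with respect to any dominating measure, and they do not depend on $J$.

We call $K$ the *loss*. For two triplets of the form (1), $K_T$ is the random variable whose mean appears on the right of (2). For outputs that move only at integer times, it is the sum of the relative entropies between the one-step conditional laws.

The *Hellinger process* $H$ is predictable and nondecreasing. We have $H\le2K$, and $\sqrt{H_t}$ satisfies the triangle inequality. On paths where $\theta$ does not explode, $H_t\le H_{t-}+2$. It can nevertheless happen that $H_t<\infty=H_{t+}$.

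**Definition 1.** Let $q$ be a predictable version of $d\nu^J/d(\nu^J+\nu'^J)$. The triplets $\theta,\theta'$ are *compatible at time $t$* if $H_t<\infty$ and $0<q(s,\Delta Y_s)<1$ for all $s\in\mathcal D^J$ with $s\le t$. These times form an initial interval $\Gamma$. The triplets *separate abruptly* if $\Gamma=[0,t]$ for some $t<T$. We write $\Gamma^+$ for $\Gamma$ with this last point removed in the case of abrupt separation, and put $\Gamma^+=\Gamma$ otherwise.

The condition on $q$ says that every jump seen so far is possible under both triplets. Under a law with triplet $\theta$, the jumps that violate it have a compensator bounded by $H$, so they cannot accumulate while $H$ is finite. Almost surely, then, abrupt separation means that $H_{t+}=\infty$ for some $t\in\Gamma$.

### C. Semi-martingale channels

A *semi-martingale channel* consists of a measurable message space $(A,\mathcal A)$, a kernel $a\mapsto P_a$ of laws, and triplets $\theta^a$ of these laws that are jointly measurable in the message and the path. The $\theta^a$ are the encodings. Their dependence on the past of $Y$ is the feedback.

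Given a prior $\pi$, let $\mathbb P(da,dy)=\pi(da)P_a(dy)$ be the joint law of $(\alpha,Y)$. The output distribution $\bar P=\int P_a\,\pi(da)$ is a law, by the Bichteler–Dellacherie theorem. We denote its triplet by $\bar\theta$. We have $I(\alpha;Y^T)=\int D(P_a\|\bar P)\,\pi(da)$.

A *filter* is a triplet that does not depend on the message. The minimum causal estimation loss is

$$\mathsf{cmle}(\pi)=\inf_{\hat\theta}\ \mathbb E\,K_T(\theta^\alpha,\hat\theta), \tag{8}$$

where the infimum is over all filters.

The following is the local uniqueness property of [16, III.2.37], which corresponds to the $(\tau_n)$-uniqueness assumed in [6]. We use it only where stated.

**Assumption 1.** For each $a$ and each strict stopping time $\tau$, every probability measure under which the stopped process $Y_{\cdot\wedge\tau}$ has the stopped triplet $\theta^a_{\cdot\wedge\tau}$ agrees with $P_a$ on $\mathcal F^0_\tau$.

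It holds, for example, for deterministic triplets and for well-posed Markov martingale problems [16, Sec. III.2d].

## III. Main results

### A. Calculation of the mutual information

**Definition 2.** Two laws form a *regular pair* if $I(\alpha;Y^T)=\mathsf{cmle}$ for the channel that has two equally likely messages with these output laws.

**Theorem 1.** *For every semi-martingale channel and every prior,*

$$I(\alpha;Y^T)\ge\mathsf{cmle}(\pi).$$

*Equality holds if and only if $\mathsf{cmle}(\pi)=\infty$ or $(P_a,P_{a'})$ is regular for $\pi\otimes\pi$-almost every $(a,a')$. If $I(\alpha;Y^T)<\infty$, the filter $\bar\theta$ attains the infimum in (8).*

In particular, a channel satisfies the identity for all priors if and only if it does so whenever a single fair bit is sent. The next theorem expresses this test through the encodings.

**Theorem 2.** *Under Assumption 1, the pair $(P_a,P_{a'})$ is regular if and only if abrupt separation of $\theta^a$ and $\theta^{a'}$ has probability zero under both laws.*

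Thus, for a prior with finite loss, the identity holds exactly when an independent copy of the message almost surely does not separate abruptly from the true one.

We now compute the gap. Let

$$\Xi_t=\{a\in A:\ t\in\Gamma^+(\theta^\alpha,\theta^a)\}.$$

For $t<T$, these are the messages that remain compatible with the true one slightly beyond time $t$.

**Theorem 3.** *Under Assumption 1, let $\pi$ be any prior. If $\pi(\Xi_T)=0$ with positive probability, then $I(\alpha;Y^T)=\infty$. Otherwise, in $[0,\infty]$,*

$$I(\alpha;Y^T)=\mathsf{cmle}(\pi)+\mathbb E\sum_{0\le t<T}\ln\frac1{\pi_t(\Xi_t)}, \tag{9}$$

*where $\pi_t$ is the posterior of $\alpha$ given $Y^t$, in the version (17) below. The sum has at most countably many nonzero terms.*

Each term is the information gained by the instantaneous elimination of messages that were still possible at time $t$.

### B. Relative entropy representations

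**Corollary 1.** *For any laws $P,P'$ with triplets $\theta,\theta'$,*

$$D(P\|P')\ge E_PK_T(\theta,\theta'). \tag{10}$$

*Equality holds if and only if the right side is infinite or the pair is regular.*

### C. Special cases

*1) Lévy noise.*

**Corollary 2.** *In the channel (1), with any Lévy measure $m$, suppose that the energy (3) is almost surely finite. Then (2) holds in $[0,\infty]$. Moreover, the output laws of any two priors with this property form a regular pair, so they satisfy (10) with equality.*

No uniqueness or moment condition is imposed. The conditional expectations in (2) exist almost everywhere when the information is finite. Where they do not exist, they may be defined arbitrarily.

*2) Gaussian signals of infinite energy.* Take $m=0$ and $0<s_0<T$. If $\beta_s=\alpha|s-s_0|^{-1/2}$, distinct messages have $\Gamma=[0,s_0)$. The identity therefore holds for every prior, although the energy is infinite.

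If instead $\beta_s=\alpha(s-s_0)^{-1/2}\mathbf 1_{s>s_0}$, distinct messages have $\Gamma=[0,s_0]$. For a fair bit, (9) gives $I=\ln2$ and $\mathsf{cmle}=0$. Hence square integrability of $\beta$ in Corollary 2 cannot be replaced by $p$-th power integrability for any $p<2$.

*3) A modulated diffusion coefficient with feedback.* Let $\tau$ be the first time that $Y$ reaches $1$, and let

$$dY_t=\alpha\,dt+\big(1+\mathbf 1_{\{\alpha>0,\ t>\tau\}}\big)\,dW_t.$$

This equation is solved pathwise, and Assumption 1 holds. The last term of (9) is the mean, on $\{\tau<T\}$, of the binary entropy of $\pi_\tau((0,\infty))$.

*4) Failure of uniqueness.* A three-dimensional Bessel process started at $0$ and its negative both solve $dY_t=dt/Y_t+dW_t$. Let a fair bit choose between them. Then $H\equiv0$ and $\mathsf{cmle}=0$, but $I=\ln2$. So Assumption 1 cannot be dropped from Theorems 2 and 3.

## IV. Proofs

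Relations between processes or random sets are understood up to evanescence for the law at hand.

### A. Raw processes and density processes

Call a process $u$ *raw* if $u_t=w(t,\Delta Y_t)$ for a predictable function $w$. Call a random set raw if its indicator is raw. A raw process uses $Y^t$ at time $t$, but not the germ of $Y$ after $t$. We record four facts.

**(R1)** *A raw set with countable sections lies in some $\mathcal D^J$.*

If its indicator is $w(t,\Delta Y_t)$, then $\{t:w(t,0)=1\}$ is predictable and has countable sections. It is therefore a countable union of graphs of predictable times [19, Ch. IV], and we include it in $J$.

**(R2)** *A random time with a raw graph is almost surely equal to a strict stopping time.*

By (R1), the graph lies in some $\mathcal D^J$. This set is a union of graphs of strict stopping times $\tau_k$, namely predictable times and successive jumps of size greater than $1/l$, $l\ge1$. Keep $\tau_k$ on the event that it belongs to the raw set and no smaller $\tau_j$ does, and set it to $\infty$ elsewhere. The resulting times are strict, and those that are finite coincide. Their infimum is therefore strict.

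Now let $P\ll R$ be laws, and let $Z$ be the density process, with $Z_{0-}=1$. Girsanov's theorem [16, III.3.17 and III.3.24] provides predictable $b$ and $\rho\ge0$ such that, $P$-a.s.,

$$C^P=C^R,\qquad\nu^{P,J}=\rho\,\nu^{R,J},\qquad B^P-B^R-h*(\nu^P-\nu^R)=\int dC\,b. \tag{11}$$

They are determined under $R$ by

$$Z^c=\int Z_-b^\top dY^c+X,\qquad\langle X,Y^c\rangle=0,\qquad Z_-\rho=M[Z\mid\widetilde{\mathcal P}]. \tag{12}$$

Here $X$ is a continuous local martingale, $M$ is the measure $R(dy)\mu^J(y;dt,dz)$, and $\widetilde{\mathcal P}$ is the predictable $\sigma$-field on $\Omega\times[0,T]\times\mathbb R^d$. Define the raw process

$$Z^\circ_t=Z_{t-}\,\rho(t,\Delta Y_t)\quad\text{on }\mathcal D^J,\qquad Z^\circ_t=Z_{t-}\quad\text{elsewhere}.$$

It does not depend on $J$, because $E_R[Z_\tau|\mathcal F_{\tau-}]=Z_{\tau-}$ at predictable times. Adjoining a fixed time $t$ to $J$ shows that $Z_t^\circ$ is the density of $P$ on $\mathcal F^0_t$. In particular $Z^\circ_T=Z_T$. Also, $Z_-=0$ implies $Z^\circ=0$, which implies $Z=0$.

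For a second law $P'\ll R$ we write $Z',X',Z'^\circ$.

**(R3)** *If $uZ=u'Z'$ with $u,u'$ raw and nonnegative, then $uZ^\circ=u'Z'^\circ$. In particular, $Z$ is raw if and only if $Z=Z^\circ$.*

The set where the conclusion fails is raw. It has countable sections, since $Z^\circ=Z$ and $Z'^\circ=Z'$ except at countably many times. By (R1) it lies in some $\mathcal D^J$. On $\mathcal D^J$ the conclusion follows by applying $M[\,\cdot\mid\widetilde{\mathcal P}]$. The last assertion is the case $P'=R$.

**(R4)** *Under $R$, a $P$-evanescent optional set lies in $\{Z=0\}$, and a $P$-evanescent predictable set lies in $\{Z_-=0\}$. For every predictable increasing process $L$, we have $E_R\int Z_-\,dL=E_PL_T$.*

These are standard consequences of the section and projection theorems.

**Lemma 1.** *If $P\ll R$, then $D(P\|R)=E_PK_T(\theta^P,\theta^R)+\mathsf r(P,R)$, where*

$$\mathsf r(P,R)=E_R\left[\frac12\int_0^T\frac{d\langle X\rangle}{Z_-}+\sum_{0\le t\le T}\ell_{\mathcal P}(Z_t,Z_t^\circ)\right]. \tag{13}$$

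*The remainder vanishes if and only if $X=0$ and $Z=Z^\circ$.*

*Proof.* Let $f(x)=(x+\varepsilon)\ln(x+\varepsilon)$. By Itô's formula, $f(Z)-f(1)$ is a local martingale plus the increasing process

$$\frac12\int\frac{d\langle Z^c\rangle}{Z_-+\varepsilon}+\sum\ell_{\mathcal P}(Z+\varepsilon,Z_-+\varepsilon).$$

Take expectations along a localizing sequence $\tau_n$. By Jensen's inequality and Fatou's lemma, $E_Rf(Z_{\tau_n})\to E_Rf(Z_T)$. The increasing process grows as $\varepsilon\downarrow0$, so monotone convergence gives

$$D(P\|R)=E_R\left[\frac12\int_0^T\frac{d\langle Z^c\rangle}{Z_-}+\sum_{0\le t\le T}\ell_{\mathcal P}(Z_t,Z_{t-})\right]. \tag{14}$$

By (12), $d\langle Z^c\rangle=Z_-^2\,b^\top dC\,b+d\langle X\rangle$. Off $\mathcal D^J$ we have $Z_-=Z^\circ$. On $\mathcal D^J$, the orthogonality property of the Bregman divergence $\ell_{\mathcal P}$ gives

$$M[\ell_{\mathcal P}(Z,Z_-)\mid\widetilde{\mathcal P}]=M[\ell_{\mathcal P}(Z,Z^\circ)\mid\widetilde{\mathcal P}]+Z_-\ell_{\mathcal P}(\rho,1).$$

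By compensation, (R4) and (11), the terms containing $b$ and $\rho$ add up to $E_PK_T$. The other terms give (13). The last assertion follows because $d\langle X\rangle$ is carried by $\{Z_->0\}$. ∎

For any laws $P,P'\ll R$ it follows that

$$H_t(\theta,\theta')<\infty\quad\text{on }\{Z_{t-}Z'_{t-}>0\}. \tag{15}$$

Indeed, let $\theta_1$ be the triplet of $R_1=(P+P')/2$. Since $D(P\|R_1)\le\ln2$, Lemma 1 shows that $H_T(\theta,\theta_1)<\infty$ $P$-a.s. The same holds for $P'$. Now use (R4) and the triangle inequality.

Call a prior *dominated* if $P_a\ll\bar P$ for $\pi$-almost every $a$. A prior that is not dominated has $I(\alpha;Y^T)=\infty$. For a dominated prior, take $R=\bar P$ and choose jointly measurable versions $Z^a,b^a,\rho^a$ [9], [20]. Fubini's theorem and the section theorems give

$$\int Z^a\,d\pi=\int Z^a_-\,d\pi=\int Z^{a,\circ}\,d\pi=1,\qquad\int Z_-^a\rho^a\,d\pi=1\quad\bar\nu^J\text{-a.e.} \tag{16}$$

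The posterior given $Y^t$ is

$$\pi_t(da)=Z_t^{a,\circ}\,\pi(da). \tag{17}$$

**Lemma 2.** *For a dominated prior, $\mathsf{cmle}(\pi)=\mathbb EK_T(\theta^\alpha,\bar\theta)$, and*

$$I(\alpha;Y^T)=\mathsf{cmle}(\pi)+\int\mathsf r(P_a,\bar P)\,\pi(da).$$

*Proof.* By Lemma 1 it suffices to prove the first claim. Let $\hat\theta$ be a filter with finite mean loss. By (15) and the triangle inequality, $H_T(\bar\theta,\hat\theta)<\infty$ $\bar P$-a.s. Let $\hat b$ be the integrand in (5) for the pair $(\bar\theta,\hat\theta)$. Let $\hat\rho$ be the density of the absolutely continuous part of $\hat\nu^J$ with respect to $\bar\nu^J$.

Write $dC=c\,dV$ with $V=\operatorname{tr}C$, and put $|x|_c^2=x^\top cx$. Discarding the singular part of $\hat\nu^J$ and using (R4), we get

$$\mathbb EK_T(\theta^\alpha,\hat\theta)\ge E_{\bar P}\left[\frac12\iint Z^a_-|b^a+\hat b|_c^2\,d\pi\,dV+\iint Z^a_-\ell_{\mathcal P}(\rho^a,\hat\rho)\,d\pi\,d\bar\nu^J\right]. \tag{18}$$

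Equality holds for $\hat\theta=\bar\theta$, where $\hat b=0$ and $\hat\rho=1$. By (16), the second inner integral is minimized at $\hat\rho=1$. The first is minimized at $\hat b=0$, provided that

$$\int Z^a_-\,c\,b^a\,d\pi=0\qquad\bar P\otimes dV\text{-a.e.} \tag{19}$$

To prove (19), note that the continuous process $L=\iint Z_-^a|b^a|^2_c\,d\pi\,dV$ is finite, by (18) and $\int|\hat b|_c^2\,dV<\infty$. Stop when $L+V+|Y^c|$ reaches $n$. For a bounded elementary predictable $\phi$ that vanishes after this time, $N=\int\phi^\top dY^c$ is a bounded martingale. By (12),

$$E_{\bar P}[N_TZ^a_T]=E_{\bar P}\int Z_-^a\,\phi^\top c\,b^a\,dV .$$

Integrate over $a$, which is justified by the Cauchy–Schwarz inequality. The left side becomes $E_{\bar P}N_T=0$. Since $\phi$ and $n$ are arbitrary, (19) follows. ∎

### B. Proofs of Theorem 1 and Corollary 1

We first express regularity in terms of an arbitrary dominating law.

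**Lemma 3.** *Laws $P,P'\ll R$ form a regular pair if and only if, under $R$,*

$$U:=\int Z'_-\,dX-\int Z_-\,dX'=0\qquad\text{and}\qquad Z'Z^\circ=ZZ'^\circ. \tag{20}$$

*Proof.* Put $R_1=(P+P')/2$ and $z=Z/(Z+Z')$. Under $R_1$, the density processes of $P$ and $P'$ are $2z$ and $2(1-z)$. The information is at most $\ln2$. So, by Lemma 2 and (R3), the pair is regular if and only if, under $R_1$, the component of $z^c$ orthogonal to $Y^c$ vanishes and $z$ is raw.

By Itô's formula, this component has bracket $\int(Z_-+Z'_-)^{-4}d\langle U\rangle$. The measure $d\langle U\rangle$ is carried by $\{Z_-+Z'_->0\}$. By (R4), the component vanishes under $R_1$ if and only if $U=0$ under $R$.

Suppose that $z$ equals a raw process $u$, with values in $[0,1]$, under $R_1$. By (R4), $(1-u)Z=uZ'$ under $R$. By (R3), $(1-u)Z^\circ=uZ'^\circ$. Thus $(Z,Z')$ and $(Z^\circ,Z'^\circ)$ are both multiples of $(u,1-u)$, which gives $Z'Z^\circ=ZZ'^\circ$. Conversely, this equation gives $z=Z^\circ/(Z^\circ+Z'^\circ)$ on $\{Z+Z'>0\}$, so $z$ is raw under $R_1$. ∎

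*Proof of Theorem 1.* If $I(\alpha;Y^T)<\infty$, the prior is dominated. Lemma 2 then gives the inequality and the optimality of $\bar\theta$. If $I(\alpha;Y^T)=\infty$, the inequality is trivial.

*Necessity.* Suppose that $I(\alpha;Y^T)=\mathsf{cmle}(\pi)<\infty$. By Lemma 2, $X^a=0$ and $Z^a=Z^{a,\circ}$ for almost every $a$. Any two such messages satisfy (20) with $R=\bar P$.

*Sufficiency for finite codebooks.* Let $a_1,\dots,a_n$ be equally likely messages, all of whose pairs are regular. Let $R$ be the average of their laws. Then

$$\sum_jZ^j=\sum_jZ^j_-=\sum_jZ^{j,\circ}=n,\qquad\sum_jX^j=0.$$

Write (20) for the pair $(i,j)$ and sum over $j$. This gives $X^i=0$ and $Z^{i,\circ}=Z^i$. By Lemma 2, the mutual information $I_n$ of the codebook equals its minimum loss. Hence, for every filter $\hat\theta$,

$$I_n\le\frac1n\sum_{i=1}^nE_{P_{a_i}}K_T(\theta^{a_i},\hat\theta). \tag{21}$$

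*Sufficiency in general.* Suppose that almost every pair is regular, and fix a filter with finite mean loss. Draw $a_1,a_2,\dots$ independently from $\pi$. Almost surely all their pairs are regular, so (21) holds for every $n$. By the strong law of large numbers, its right side converges to $\mathbb EK_T(\theta^\alpha,\hat\theta)$.

Fix finite measurable partitions of $A$ and $\Omega$, and let $[\alpha]$ and $[Y]$ denote the cells containing the message and the output. By the strong law again, the joint distribution of these cells under the $n$-th codebook converges to their distribution under $\mathbb P$. Data processing and continuity on finite alphabets give

$$I([\alpha];[Y])\le\liminf_nI_n\le\mathbb EK_T(\theta^\alpha,\hat\theta).$$

The supremum of the left side over all such partitions is $I(\alpha;Y^T)$ [21]. Taking the infimum over filters yields $I(\alpha;Y^T)\le\mathsf{cmle}(\pi)$. This bound is trivial when $\mathsf{cmle}(\pi)=\infty$. ∎

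*Proof of Corollary 1.* Lemma 1 gives (10). If both sides are equal and finite, then $\mathsf r(P,P')=0$, so (20) holds with $R=P'$.

Conversely, suppose that the pair is regular. Apply Theorem 1 to the prior $(\varepsilon,1-\varepsilon)$ and use $\theta'$ as the filter. This gives

$$\varepsilon\,D\big(P\,\|\,\varepsilon P+(1-\varepsilon)P'\big)\le I=\mathsf{cmle}\le\varepsilon\,E_PK_T(\theta,\theta').$$

Divide by $\varepsilon$, let $\varepsilon\downarrow0$, and use the lower semicontinuity of relative entropy. ∎

### C. Proofs of Theorems 2 and 3

Suppose that a law is the only one with its triplet. Then every local martingale is a constant plus stochastic integrals against $Y^c$ and the compensated jump measure [16, III.4.29]. Under such a law the following two facts hold.

**(U1)** A continuous semi-martingale with zero covariation with $Y$ has zero quadratic variation.

**(U2)** Every optional process is indistinguishable from a raw one.

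For (U2), the representation shows that martingales are raw. Hence so is the optional projection of $\xi\mathbf 1_{[s,T]}$ for each bounded random variable $\xi$. A monotone class argument completes the proof.

The next lemma is a localized form of the classical absolute continuity criteria [15], [16]. We include a proof because we need it when each triplet allows jumps that the other forbids.

**Lemma 4.** *Let $P,P'$ be laws with triplets $\theta,\theta'$, and suppose that $\theta'$ has the local uniqueness property. Let $\sigma\le T$ be a strict stopping time with $H_\sigma(\theta,\theta')\le n$ $P$-a.s. If $F\in\mathcal F^0_\sigma$ and $P'(F)=0$, then $P(F\cap\{\sigma\in\Gamma\})=0$.*

*Proof.* We first add to $P$ the jumps that only $\theta'$ allows. Let $\eta$ be the restriction of $\nu'^J$ to the set $\{q=0\}$ and to times in $[0,\sigma]$. Put $S_t=\eta([0,t]\times\mathbb R^d)$. Then $S_T\le n$ and $\Delta S\le1$, so the stochastic exponential $G=\mathcal E(-S/2)$ is positive.

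Given $Y\sim P$, draw $(\kappa,\xi)$ from the measure $\frac12G_{s-}\eta(ds,dz)$, and set $\kappa=\infty$ with the remaining probability $G_T$. Define

$$\tilde Y_t=Y_{t\wedge\sigma}\quad(t<\kappa),\qquad\tilde Y_t=Y_{\kappa-}+\xi\quad(t\ge\kappa),$$

and let $\tilde P$ be the distribution of $\tilde Y$. Under $\tilde P$, the time $\kappa$ is the first time in $[0,\sigma]$ at which $\mu^J$ has a point in $\{q=0\}$. Its graph is raw, so by (R2) we may take $\kappa$ and $\tau=\sigma\wedge\kappa$ to be strict. Predictable functionals of $Y$ and $\tilde Y$ agree on $[0,\tau]$.

Up to time $\kappa$, the added point has compensator $\eta/2$. At a time of $J$ it replaces the original point with conditional probability $\Delta S/2$, independently of the original mark. Consequently, on $[0,\tau]$ the triplet $\tilde\theta$ of $\tilde P$ satisfies

$$\tilde C=C,\qquad\tilde\nu^J=(1-\tfrac12\Delta S)\nu^J+\tfrac12\eta,\qquad\tilde B-B=h*(\tilde\nu-\nu).$$

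It follows that $H_\tau(\tilde\theta,\theta)\le S_T\le n$, and hence $H_\tau(\tilde\theta,\theta')\le4n$. Moreover, $\nu'^J=\tilde\rho\,\tilde\nu^J$ on $[0,\tau]$ for a predictable $\tilde\rho$ that is positive on $\{0<q<1\}$.

Let $b$ be the integrand in (5) for $(\theta',\tilde\theta)$. Under $\tilde P$, consider the local martingale

$$N=\int b^\top dY^c+(\tilde\rho-1)*(\mu^J-\tilde\nu^J),$$

stopped at $\tau$. Its jumps are $\tilde\rho(t,\Delta Y_t)-1\ge-1$, at the times of $\mathcal D^J$. The compensator of $\langle N^c\rangle+\sum(1-\sqrt{1+\Delta N})^2$ is $H_{\cdot\wedge\tau}(\tilde\theta,\theta')$. Boundedness of this compensator implies that $\mathcal E(N)$ is a uniformly integrable martingale [15, Part I, Thm. 12].

By Girsanov's theorem, under $Q=\mathcal E(N)_T\tilde P$ the process $Y_{\cdot\wedge\tau}$ has triplet $\theta'_{\cdot\wedge\tau}$. Local uniqueness gives $Q=P'$ on $\mathcal F^0_\tau$. Thus $F\cap\{\kappa>\sigma\}$, which belongs to $\mathcal F_\tau^0$, is $Q$-null. On $\{\kappa>\sigma,\ \sigma\in\Gamma\}$ no jump of $N$ equals $-1$, so $\mathcal E(N)_T>0$. Therefore

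$$0=\tilde P\big(F\cap\{\kappa>\sigma,\ \sigma\in\Gamma\}\big)=E_P\big[G_T\,;\,F\cap\{\sigma\in\Gamma\}\big].$$

Since $G_T>0$, the lemma follows. ∎

**Lemma 5.** *Under Assumption 1, let $P=P_a$ and $P'=P_{a'}$ be dominated by a law $R$.*

*(i) Under $R$, we have $U=0$, and $Z'Z^\circ=ZZ'^\circ$ on $\{ZZ'>0\}$.*

*(ii) Under $P$, we have $\Gamma=\{Z'^\circ>0\}$ and $\Gamma^+=\{Z'>0\}$.*

*Proof.* (i) By (U1), $\langle U\rangle=0$ under both $P$ and $P'$. Hence $U=0$ under $R$, as in Lemma 3.

By (U2) and (R4), there are raw processes $u,u'$ with values in $[0,1]$ such that $Z/(Z+Z')$ equals $u$ on $\{Z>0\}$ and equals $u'$ on $\{Z'>0\}$. The raw set $E=\{u=u'\}$ contains $\{ZZ'>0\}$, and $\mathbf 1_E(1-u)Z=\mathbf 1_EuZ'$. By (R3), the same relation holds for $Z^\circ$ and $Z'^\circ$. Thus $Z'Z^\circ=ZZ'^\circ$ on $E$.

(ii) Under $P$, the processes $Z$, $Z_-$ and $Z^\circ$ are positive. Suppose that $Z_t'^\circ>0$. Then $H_t<\infty$ by (15). Also, $\rho$ and $\rho'$ are positive at all points of $\mu^J$ up to time $t$, and at those points $q=\rho/(\rho+\rho')$, by (11) and (R4). Hence $t\in\Gamma$.

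For the converse, suppose that the optional set $\{t\in\Gamma:Z'^\circ_t=0,\ H_t<n\}$ is not $P$-evanescent for some $n$. The section theorem gives a stopping time $\sigma'$ whose graph lies in this set, with $P(\sigma'\le T)>0$. Put

$$\sigma=\sigma'\wedge\inf\{t:H_t\ge n\}\wedge T.$$

Then $H_\sigma\le n+2$, and $\sigma=\sigma'$ on $\{\sigma'\le T\}$. By (U2) and (R2) we may take $\sigma$ to be strict. The event $F=\{Z'^\circ_\sigma=0\}$ belongs to $\mathcal F^0_\sigma$ and is $P'$-null. But $P(F\cap\{\sigma\in\Gamma\})>0$, which contradicts Lemma 4.

Finally, for $t<T$, right continuity shows that $Z'_t>0$ if and only if $Z'^\circ_s>0$ for some $s>t$. At time $T$ we have $Z'_T=Z'^\circ_T$. This identifies $\Gamma^+$. ∎

*Proof of Theorem 2.* By Lemma 5(i), condition (20) can fail only at a time when exactly one of $Z,Z'$ vanishes. Where $Z>0=Z'$, it fails exactly when $Z'^\circ>0$. By Lemma 5(ii) and (R4), such a time exists with positive $R$-probability if and only if $\Gamma\ne\Gamma^+$ with positive $P$-probability. The case $Z'>0=Z$ is symmetric. Now apply Lemma 3. ∎

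*Proof of Theorem 3.* We proceed in three steps.

*Step 1: the prior is dominated if and only if $\pi(\Xi_T)>0$ almost surely.* Suppose that it is dominated, and put $A_t=\{a:Z^a_t>0\}$. By Lemma 5(ii) and Fubini's theorem, $\mathbb P$-a.s. we have

$$\Xi_t=A_t\quad\text{up to a $\pi$-null set, for all }t. \tag{22}$$

By (16), $\pi(A_T)>0$.

Conversely, fix $a$ such that $\pi(\Xi_T)>0$ $P_a$-a.s., and let $\bar P(F)=0$. Then $P_{a'}(F)=0$ for almost every $a'$. By Lemma 5(ii), the restriction of $P_a$ to $\{a'\in\Xi_T\}$ is absolutely continuous with respect to $P_{a'}$. Integrating over $a'$ gives $E_{P_a}[\mathbf 1_F\,\pi(\Xi_T)]=0$, so $P_a(F)=0$.

This proves the first assertion of the theorem. From now on the prior is dominated and $R=\bar P$.

*Step 2: the remainder is carried by one countable set of times.* By the Halmos–Savage lemma [18], there are messages $a_1,a_2,\dots$ such that $\sum_i2^{-i}P_{a_i}$ is equivalent to $\bar P$. By (U1), $\langle X^a\rangle=0$ under every $P_{a_i}$. Hence $X^a=0$ for almost every $a$.

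The jump times of all the $Z^{a_i}$ form an optional set with countable sections. By (U2) and (R1), under each $P_{a_j}$ this set lies in some $\mathcal D^{J_j}$. Under $\bar P$ it therefore lies in $\mathcal D^J$, where $J$ contains all the $J_j$.

On the raw set $E_i=\{Z^{a_i}_->0\}\setminus\mathcal D^J$ we have $Z^{a_i}=Z_-^{a_i}>0$. By (U2) and (R4), $Z^a$ agrees on $E_i$ with a raw process. By (R3), $Z^a=Z^{a,\circ}$ on $E_i$. The sets $E_i$ cover the complement of $\mathcal D^J$. Thus $Z^a=Z^{a,\circ}$ off $\mathcal D^J$, and $J$ does not depend on $a$.

*Step 3: evaluation of the remainder.* By Lemma 5(i), almost surely and for all $t\in\mathcal D^J$,

$$Z_t^{a'}Z_t^{a,\circ}=Z^a_tZ_t^{a',\circ}\quad\text{for almost all }a,a'\in A_t.$$

Integrating over $a'\in A_t$ gives $Z^{a,\circ}_t=Z^a_t\,\pi_t(A_t)$ for almost all $a\in A_t$. With (16), this yields

$$\int\ell_{\mathcal P}(Z^a_t,Z_t^{a,\circ})\,\pi(da)=\int Z^a_t\ln\frac{Z^a_t}{Z^{a,\circ}_t}\,\pi(da)=\ln\frac1{\pi_t(A_t)}.$$

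These quantities vanish off $\mathcal D^J$ and at $t=T$. Since $\mathcal D^J$ has countable sections, we may exchange the sum in (13) with the integral over $a$. Lemma 2 and (22) now give (9). ∎

### D. Proof of Corollary 2

Let $P_*$ be the Lévy law obtained from (1) with $\beta=0$ and $\lambda=1$. Its triplet $\theta^*$ is locally unique. The process $H(\theta^a,\theta^*)$ equals $\gamma$ times the running energy (3). For almost every $a$ it is finite and continuous under $P_a$. Also, $P_a$-a.s. no jump occurs where $\lambda=0$. Hence $\Gamma(\theta^a,\theta^*)=[0,T]$.

The times $\sigma_n=\inf\{t:H_t\ge n\}\wedge T$ have predictable graphs, so by (R2) we may take them to be strict. If $P_*(F)=0$, Lemma 4 gives $P_a(F\cap\{\sigma_n=T\})=0$. Letting $n\to\infty$ shows that $P_a\ll P_*$.

By (U1), (U2) and (R3), every law that is absolutely continuous with respect to $R=P_*$ has $X=0$ and $Z=Z^\circ$. Any two such laws satisfy (20). This proves the assertion about two priors, and Theorem 1 gives $I(\alpha;Y^T)=\mathsf{cmle}(\pi)$.

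It remains to identify the filter. Any predictable pair $(\hat\beta,\hat\lambda)$ that makes the right side of (2) finite defines a filter through (1), with that mean loss. So the right side of (2) is at least $\mathsf{cmle}(\pi)$. This settles the case of infinite information.

If the information is finite, then $\bar\theta$ is optimal. Since $\bar P\ll P_*$, it has the form (1) for some pair $(\bar\beta,\bar\lambda)$. On $\{Z_-^a>0\}$ we have $b^a=\sqrt\gamma(\beta^a-\bar\beta)$ and $\lambda^a=\rho^a\bar\lambda$. By (16) and (19), almost everywhere,

$$\bar\beta_s=\int\beta^a_s\,Z^a_{s-}\,\pi(da),\qquad\bar\lambda_{s,z}=\int\lambda^a_{s,z}\,Z^a_{s-}\,\pi(da).$$

These are the conditional expectations in (2). ∎

## V. Concluding remarks

The boundedness and moment conditions of [6] are not needed for the identity between information and estimation. Under local uniqueness, a message can be ruled out in three ways: the Hellinger process against it diverges gradually, the output makes a jump that it forbids, or it separates abruptly. The causal loss accounts for the first two, and the last term of (9) accounts for the third.

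Without uniqueness, Theorem 1 still decides when the identity holds. Lemma 2 still gives the gap for dominated priors, in terms of likelihood ratios, and all other priors have infinite information. No formula in terms of the encodings and the prior alone is possible in that generality. In the Bessel example, the same encodings carry $\ln2$ or $0$, according to whether or not the two messages select different solutions.
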